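\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The exact value of the minimum wavelength for photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized covariant entropy bound has been argued to require
a minimum wavelength for photons, of the order of the Planck length $l_P$.
We turn this into an equivalence, with a sharp constant,
in the semiclassical theory of a shear-free light-sheet:
finitely many transverse modes of the quantized Maxwell field
act on the area through the full nonlinear Raychaudhuri equation.

If the shortest transverse wavelength does not fall below
$\lambda_*=\sqrt{2\pi/3}\;l_P$,
the vacuum-subtracted entropy of every Hadamard state obeys the bound.
No fluid approximation, energy condition or weak-gravity limit is used.
If it falls below $\lambda_*$, squeezed states put arbitrarily large entropy
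on light-sheets with prescribed initial and final areas.
The bound then fails also for non-negative energy flux,
and in that case we compute the exact supremum of the entropy.
\end{abstract}

\maketitle

Jacobson's derivation of the Einstein equation from thermodynamics \cite{Jac}
takes as input an entropy proportional to area,
and traces its finiteness to a cutoff length in quantum field theory.
For matter, the corresponding property is
the generalized covariant entropy bound (GCEB) \cite{Bou,FMW}.
It states that the entropy on a light-sheet
with initial area $A_0$ and final area $A_L$
is at most $(A_0-A_L)/4G$
(we set $c=\hbar=1$, so that $l_P=\sqrt G$).

Pesci \cite{Pes} proposed that the physical content of the GCEB
is a minimum wavelength for photons.
His argument counts the bits in a thin layer of photon gas,
with the help of a conjectured inequality
between entropy density, energy density, pressure and wavelength.
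It gives the order of magnitude, $l_P$, of the minimum.
It does not fix its value,
or show that a minimum wavelength is enough to enforce the bound.

The known derivations of the GCEB do not settle this.
Those of \cite{FMW,BFM,ST} assume local inequalities for an entropy current.
Bousso, Casini, Fisher and Maldacena \cite{BCFM} removed such assumptions
for free fields, using the vacuum-subtracted entropy of \cite{Cas},
and later treated interacting fields \cite{BCFM2}.
They work to first order in $G$, where no cutoff is needed.
For finite backreaction they suggest adding up the entropies of short pieces,
and leave open the treatment of the light-sheet as a whole.
Bounds at strong gravity, for the entropy outside a cut,
follow from quantum focusing \cite{QFC}.
These have been established in special models \cite{FrRo,Fra},
but are conjectural for Einstein gravity in four dimensions.

This note makes two points.
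The first is that the bound of \cite{BCFM} holds for photons
at finite backreaction, on the whole light-sheet,
as long as their transverse wavelength is at least
\begin{equation}\label{star}
\lambda_*=\sqrt{\frac{2\pi G}{3}}\simeq 1.447\,l_P .
\end{equation}
The second is that below $\lambda_*$
there is no bound in terms of areas at all.

We begin by fixing the framework in which these statements are theorems.
The light-sheet is $[0,L]\times\Sigma$,
where $y$ in the compact surface $\Sigma$ labels the generators
and $v\in[0,L]$ is an affine parameter.
A prime denotes $\partial_v$.
The sheet is shear-free,
so the metric of the cut at $v$ is $a(v,y)\,\gamma$,
with $a>0$ and $\gamma$ a fixed metric of area element $d\mu$.
The end areas are $A_0=\int a(0,y)\,d\mu$ and $A_L=\int a(L,y)\,d\mu$.

The radiative part of the Maxwell field on the sheet is the one-form
$E_B=F_{vB}$, equal to ${\cal A}_B'$ in the gauge ${\cal A}_v=0$.
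In two transverse dimensions the factor $a$ cancels
between the area element and the inverse metric.
Hence neither the symplectic form
$\int dv\,d\mu\;\gamma^{BC}\,\delta{\cal A}_B\wedge\delta{\cal A}'_C$
nor the flux $a\,T_{vv}=\gamma^{BC}E_BE_C$ contains $a$.
The field can therefore be quantized as on a null plane \cite{Wall1,BCFM},
however strong the focusing is.

We keep $N$ transverse modes, that is, $N$ real bounded one-forms $e_m(y)$,
orthonormal in $L^2(\Sigma,\gamma)$, and write $E=\sum_m J_m(v)\,e_m(y)$.
The $J_m$ are independent chiral currents, whose vacuum $\omega$ has
\[
\omega\big(J_m(v)J_{m'}(\tilde v)\big)
=-\frac{\delta_{mm'}}{4\pi(v-\tilde v-i0)^2}.
\]
They are defined for all real $v$, but only the interval $(0,L)$ matters.
By a state we mean a density matrix $\rho$ on their Fock space
whose two-point functions differ from those of $\omega$
by smooth kernels $C_{mm'}(v,\tilde v)$ (the Hadamard condition).
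It need not be Gaussian, homogeneous, or uncorrelated across modes.
The normal-ordered flux is
\[
t(v,y)\equiv a\,\langle T_{vv}\rangle
=\sum_{m,m'}e_m(y)\cdot e_{m'}(y)\;C_{mm'}(v,v).
\]
The geometry is classical.
In terms of the expansion $\theta=a'/a$ it obeys
$\theta'=-\theta^2/2-8\pi G\langle T_{vv}\rangle$
and the light-sheet condition $\theta\le0$, that is
\begin{equation}\label{ray}
a''=\frac{a'^2}{2a}-8\pi G\,t,\qquad a'\le 0 .
\end{equation}
The first term on the right is the one that is dropped at first order in $G$.

Let $n(y)=\sum_m|e_m(y)|^2$, which we take to be positive.
Then $\int n\,d\mu=N$, and $n/a$ is the number of modes per unit proper area.
Two polarizations with transverse wave numbers up to $2\pi/\lambda$
give $2\pi/\lambda^2$ modes per unit area.
Accordingly we define the shortest transverse wavelength by\footnote{
On a flat torus or a round sphere with a spectral cutoff,
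$n$ is constant and this is the cutoff wavelength,
up to the discreteness of the spectrum.
A division of the sheet into pencils \cite{Wall1}
is another admissible choice of the $e_m$.
No limit is put on the wavelength along $v$,
which can be changed at will by a boost.}
\begin{equation}\label{lam}
\lambda(v,y)=\sqrt{2\pi a/n}\,.
\end{equation}
It decreases as the generators converge.
With $x=\lambda/\lambda_*$, so that $x^2=3a/Gn$,
Eq.~\eqref{ray} becomes
\begin{equation}\label{rayx}
-x\,x''=12\pi\,t/n,\qquad x'\le0 .
\end{equation}

The entropy is that of \cite{Cas,BCFM}, which we define as follows.
Take increasing finite-dimensional spaces $X_j$ of real test functions
in $C_c^\infty(0,L)$, with dense union,
on each of which the commutator form $\int\varphi_1\varphi_2'\,dv$
is nondegenerate.
The currents smeared with $X_j$ form a finite system of oscillators.
Let $\rho_j$ be the restriction of $\rho$ to it,
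and $S_j(\rho)$ the von Neumann entropy of $\rho_j$, which is finite.
We put
\begin{equation}\label{dS}
\Delta S(\rho)=\lim_{j\to\infty}\,[S_j(\rho)-S_j(\omega)] .
\end{equation}
We shall see that the limit exists in $[-\infty,\infty)$
and does not depend on the $X_j$.

Our first point is that a minimum wavelength is sufficient.

\medskip\noindent
{\bf Theorem 1.}
{\it Let a state $\rho$ and a light-sheet satisfy \eqref{ray}.
If $\lambda(L,y)\ge\lambda_*$ for all $y$,
that is, if the final cut has at most $3/G$ modes per unit area, then}
\begin{equation}\label{gceb}
\Delta S(\rho)\le\frac{A_0-A_L}{4G}.
\end{equation}

At fixed $N$ the hypothesis is automatic as $G\to0$,
which is the regime of \cite{BCFM}.
The proof rests on two lemmas in which gravity plays no role.
Besides the positivity, monotonicity and continuity
of relative entropy along increasing subalgebras \cite{OP},
they use two published results.

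(F1) For one current on an interval $(\alpha,\beta)$,
the relative entropy with respect to the vacuum
of the coherent state with smooth mean value $\langle J\rangle=h$ is
$2\pi\int_\alpha^\beta\frac{(v-\alpha)(\beta-v)}{\beta-\alpha}\,h^2\,dv$
\cite{Lon,GP}.

(F2) Let $\Pi_k$ be the orthogonal projectors
on finitely many subspaces $V_k\subset\mathbb R^p$,
and let $\sum_k q_k\Pi_k=1$ with $q_k\ge0$.
Any state on $L^2(\mathbb R^p)$ with finite second moments has entropy
$S\le\sum_k q_kS_k$,
where $S_k$ is the entropy of its marginal on $L^2(V_k)$.
This is the geometric Brascamp--Lieb inequality for bosons
(\cite{BSW}, Proposition III.4; see also \cite{DPT}).

Consider first a single current, with flux $\tau(v)=C(v,v)$.
Let $f$ be an increasing diffeomorphism of the line,
equal to the identity outside a bounded set.
Composing the vacuum with $J(v)\mapsto f'(v)J(f(v))$
gives a squeezed state $\omega_f$ in Fock space.
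Its flux is $\tau_f=-\{f,v\}/24\pi$,
where $\{f,v\}$ is the Schwarzian derivative \cite{FH}.
To any flux $\tau$ we associate the solution of
\begin{equation}\label{hill}
\psi''=12\pi\tau\,\psi,\qquad \psi(0)=0,\quad\psi'(0)=1 .
\end{equation}

\medskip\noindent
{\bf Lemma 1.}
{\it If a state of one current has $\Delta S>-\infty$,
then $\psi>0$ on $(0,L]$ and
\begin{equation}\label{one}
\Delta S\le\frac16\ln\frac{\psi(L)}{L}.
\end{equation}
Conversely, every smooth $\tau$ on $[0,L]$ with $\psi>0$ on $(0,L]$
is the flux of a state $\omega_f$ for which equality holds.}\footnote{
The entropy of $\omega_f$ is the familiar one of \cite{HLW}.
Comparison with a reference state that has the same stress tensor
was used in \cite{Las}, with thermal reference states.
We give a full proof so that both steps follow from the definition \eqref{dS}.}

\medskip\noindent
{\it Proof.}
By the Reeh--Schlieder property,
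$(\omega_f)_j$ is a faithful centered Gaussian state.
So $K^f_j=-\ln(\omega_f)_j$ is a constant
plus a positive quadratic form in the smeared currents.
We claim that for any two states, with fluxes $\tau$ and $\tilde\tau$,
\begin{equation}\label{mod}
\lim_j{\rm Tr}\,[(\rho_j-\tilde\rho_j)K^f_j]
=2\pi\int_0^L g_f\,(\tau-\tilde\tau)\,dv,
\qquad
g_f=\frac{[f(v)-f(0)]\,[f(L)-f(v)]}{f'(v)\,[f(L)-f(0)]}.
\end{equation}
The trace is a linear functional $Q_j$
of the smooth symmetric kernel $C-\tilde C$.
On a kernel $h\otimes h$ it equals the relative entropy, in the $j$-th system,
between $\omega_f$ displaced by $h$ and $\omega_f$,
because a displacement does not change the entropy.
By (F1) on the interval $(f(0),f(L))$,
$Q_j(h\otimes h)$ increases to $2\pi\int g_fh^2dv$.
Now extend $C-\tilde C$ from $[0,L]^2$ to a smooth periodic function
on a larger square.
Its Fourier series $\sum c_{kl}\,h_k\otimes h_l$
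has $\sum|c_{kl}|<\infty$ and $|h_k|\le1$.
By the Cauchy--Schwarz inequality,
the values of $Q_j$ on the symmetrized $h_k\otimes h_l$
are bounded uniformly in $j,k,l$.
Polarization and dominated convergence give \eqref{mod}.

Take $f(v)=v$ and $\tilde\rho=\omega$.
Then $S_j(\rho)-S_j(\omega)$ is the trace in \eqref{mod}
minus the relative entropy of $\rho_j$ and $\omega_j$.
The latter increases to the relative entropy $D_L$
of $\rho$ and $\omega$ on the whole interval.
Hence the limit \eqref{dS} exists and equals
\begin{equation}\label{KD}
\Delta S=2\pi\int_0^L\frac{v(L-v)}{L}\,\tau\,dv-D_L .
\end{equation}
The same argument applies to $N$ currents, with $\tau=\sum_mC_{mm}(v,v)$.

For general $f$, positivity of the relative entropy
of $\rho_j$ and $(\omega_f)_j$, together with \eqref{mod}, gives
\begin{equation}\label{tangent}
\Delta S(\rho)\le\Delta S(\omega_f)+2\pi\int_0^Lg_f\,(\tau-\tau_f)\,dv .
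\end{equation}
The choice $\rho=\omega$ shows that $\Delta S(\omega_f)$ is finite.
Put $f_s=(1-s)v+sf$ for $0\le s\le1$.
Applying \eqref{tangent} to two members of this family, in both orders, we find
\[
\frac{d}{ds}\Delta S(\omega_{f_s})
=2\pi\int_0^Lg_{f_s}\,\partial_s\tau_{f_s}\,dv .
\]
The functions $f'^{-1/2}$ and $ff'^{-1/2}$
solve the equation in \eqref{hill} with $\tau=\tau_f$.
Therefore $\psi=[f(v)-f(0)]/\sqrt{f'(0)f'(v)}$,
and variation of constants gives
\[
\delta\psi(L)=12\pi\int_0^L\frac{f(L)-f(v)}{\sqrt{f'(L)f'(v)}}\;
\psi\,\delta\tau\,dv
=12\pi\,\psi(L)\int_0^Lg_f\,\delta\tau\,dv .
\]
So $\Delta S(\omega_{f_s})$ and $\frac16\ln[\psi(L)/L]$
have the same derivative in $s$.
Both vanish at $s=0$, so they are equal.

Let now $\tau$ be given, with $\psi>0$ on $(0,L]$.
Adding to $\psi$ a small multiple of a solution that is positive at $v=0$,
we obtain a solution $\phi$ that is positive on $[0,L]$.
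Set $f'=\phi^{-2}$ there,
and extend $f$ to a diffeomorphism of the allowed kind.
Then $\tau_f=\tau$ on $[0,L]$.
This proves the converse statement,
and \eqref{one} follows from \eqref{tangent}.

Finally, suppose that $\psi$ has a first zero $v_0\in(0,L]$.
Apply \eqref{one} and \eqref{KD} on $(0,\ell)$ and let $\ell\uparrow v_0$.
This gives $D_\ell\to\infty$.
Since $D_L\ge D_\ell$, we have $\Delta S=-\infty$. \hfill$\square$

\medskip
A cutoff in wavelength does not split the sheet into independent pencils,
since the $e_m$ overlap.
The entropy can nonetheless be bounded generator by generator.

\medskip\noindent
{\bf Lemma 2.}
{\it For every state of the $N$ currents with $\Delta S>-\infty$
there is a function $w(v,y)$ such that
\begin{equation}\label{cur}
\Delta S\le\frac16\int_\Sigma n\,d\mu\int_0^Lw\,dv
\end{equation}
and, for almost every $y$, $w$ is smooth in $v$ and satisfies}\footnote{
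Inequality \eqref{ric} is akin to Wall's two-dimensional inequality
$2\pi\langle T\rangle\ge S''+6S'^2/c$, for central charge $c$ \cite{Wall2}.
A transverse cutoff was used in \cite{FF}
to carry two-dimensional energy bounds over to null planes.
The competition between the $\theta^2$ term of the Raychaudhuri equation
and a term quadratic in the entropy flux was pointed out in \cite{Fra},
where the latter term is conjectural in more than two dimensions.}
\begin{equation}\label{ric}
w'+w^2+\frac{2w}{v}\le\frac{12\pi t}{n},\qquad w(0,y)=0 .
\end{equation}

\medskip\noindent
{\it Proof.}
Choose a measurable orthonormal frame on $\Sigma$.
For $z=(y,i)$ with $i=1,2$,
let $u_z\in\mathbb R^N$ have as entries the $i$-th components of the $e_m(y)$.
Let $\hat u_z=u_z/|u_z|$, discarding those $z$ with $u_z=0$,
and let $d\nu(z)=|u_z|^2d\mu(y)$.
Orthonormality of the $e_m$ says that
\begin{equation}\label{frame}
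\int\hat u_z\hat u_z^{\,T}\,d\nu=1,\qquad\int d\nu=N .
\end{equation}
Each $\hat u_z\cdot J$ is a normalized chiral current.
Call $\rho_z$ the restriction of $\rho$ to it, and $\tau_z$ its flux.
Then $n=\sum_i|u_z|^2$ and $t=\sum_i|u_z|^2\tau_z$.

Fix $j$, and let $\dim X_j=2d$.
In a canonical basis of $X_j$,
the position space of the oscillators is $\mathbb R^N\otimes\mathbb R^d$,
and $\hat u_z\cdot J$ corresponds to the subspace $\hat u_z\otimes\mathbb R^d$.
By Carath\'eodory's theorem we may replace $\nu$
by a finite sum of point masses without changing
either \eqref{frame} or the integral of the bounded function $S_j(\rho_z)$.
So (F2) gives $S_j(\rho)\le\int S_j(\rho_z)\,d\nu$.
For the vacuum, which is a product of $N$ equal factors
and is invariant under rotations of the $J_m$, this is an equality.
We subtract it and let $j\to\infty$.
The subtracted integrand is at most the trace in \eqref{mod},
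taken with $f(v)=v$ and the states $\rho_z$ and $\omega$.
That trace is a quadratic form in $\hat u_z$ with convergent coefficients,
so it is bounded uniformly in $j$ and $z$.
Fatou's lemma then gives
\[
\Delta S(\rho)\le\int\Delta S(\rho_z)\,d\nu .
\]

In particular $\Delta S(\rho_z)>-\infty$ for almost every $z$,
and Lemma 1 applies.
Let $\psi_z$ solve \eqref{hill} with flux $\tau_z$,
and put $w_z=[\ln(\psi_z/v)]'$.
This function is smooth on $[0,L]$, vanishes at $v=0$, and satisfies
\[
w_z'+w_z^2+\frac{2w_z}{v}=12\pi\tau_z,\qquad
\Delta S(\rho_z)\le\frac16\int_0^Lw_z\,dv .
\]
The average $w=\sum_i|u_z|^2w_z/n$ obeys \eqref{cur}.
It obeys \eqref{ric} because the square of an average
is at most the average of the squares. \hfill$\square$

\medskip\noindent
{\it Proof of Theorem 1.}
We may assume $\Delta S>-\infty$.
By \eqref{rayx}, the right side of \eqref{ric} is $-xx''$.
On a given generator, any $C^1$ function $b(v)$ then has the property
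\begin{equation}\label{comp}
b\ge0\quad\text{and}\quad b'+b^2\ge-xx''
\qquad\Longrightarrow\qquad w\le b .
\end{equation}
Indeed $w\le b$ at $v=0$.
Wherever $w>b$ we have $(w-b)'\le b^2-w^2-2w/v<0$,
so $w-b$ cannot become positive.

Choose $b=-xx'$, which is non-negative on a light-sheet.
It satisfies
\[
b'+b^2=-xx''+(x^2-1)\,x'^2 .
\]
Since $x$ is non-increasing and $x(L,y)\ge1$, the last term is non-negative.
Hence $w\le-xx'$, and \eqref{cur} gives
\[
\Delta S\le\frac1{12}\int n\,[x(0,y)^2-x(L,y)^2]\,d\mu
=\frac{A_0-A_L}{4G}. \qquad\square
\]

The proof used \eqref{rayx} only in the form $12\pi t/n\le-xx''$.
So the theorem still holds if other sources,
obeying the null energy condition, add to the focusing.

Our second point is that the minimum wavelength is necessary,
with the same constant.
To show this it is enough to look at homogeneous sheets,
for which $n$ and $a$ do not depend on $y$.
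On these, $\lambda$ equals $\lambda_*$ at the cut of area\footnote{
At this same area the equations of spherically reduced gravity
with $N$ two-dimensional conformal fields are known to become singular
\cite{Lowe,PP}.}
\[
A_*=GN/3 .
\]

\medskip\noindent
{\bf Theorem 2.}
{\it Fix $N$ modes with constant $n$, and areas $A_0>A_L>0$.
Let $S_{\max}$ be the supremum of $\Delta S$
over all states and homogeneous light-sheets
that satisfy \eqref{ray} and have these end areas.
Let $S^+_{\max}$ be the supremum under the further condition $t\ge0$.

(a) If $A_L\ge A_*$, then $S_{\max}=S^+_{\max}=(A_0-A_L)/4G$.

(b) If $A_L<A_*$, then $S_{\max}=\infty$.

(c) If $A_L<A_*$, then, with $\bar A=\min(A_0,A_*)$,}
\begin{equation}\label{plus}
S^+_{\max}=\frac{A_0-\bar A}{4G}
+\frac N6\ln\!\left(1+\frac{\bar A-\sqrt{\bar AA_L}}{A_*}\right)
>\frac{A_0-A_L}{4G}.
\end{equation}

\medskip\noindent
{\it Proof.}
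Write $x_0=\sqrt{A_0/A_*}$ and $x_L=\sqrt{A_L/A_*}$,
so that $(A_0-A_L)/4G=\frac N6\cdot\frac12(x_0^2-x_L^2)$.
Let $x(v)$ be smooth, positive and non-increasing from $x_0$ to $x_L$,
and suppose that the solution of
\begin{equation}\label{px}
\psi''=-xx''\,\psi,\qquad\psi(0)=0,\quad\psi'(0)=1
\end{equation}
is positive on $(0,L]$.
Put every current in the state $\omega_f$ of Lemma 1
with flux $\tau=-xx''/12\pi$.
Then $t=n\tau$, Eq.~\eqref{rayx} holds, and
\begin{equation}\label{val}
\Delta S=\frac N6\ln\frac{\psi(L)}{L}.
\end{equation}
Moreover $t\ge0$ exactly when $x$ is concave.

We may use piecewise linear profiles.
Rounding the corners with a narrow, even, positive kernel
preserves the end values, monotonicity and concavity.
As the width goes to zero, the potentials $-xx''$ converge weakly,
with bounded total variation, to a sum of delta functions.
The solution of \eqref{px} obeys a Volterra equation
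and so converges uniformly.
It equals $v$ near $v=0$, so its positivity is preserved as well.
For a piecewise linear $x$, the function $\psi$ is piecewise linear.
At a corner where $-x'$ changes by $\delta$,
the ratio $W=\psi'/\psi$ changes by $x\,\delta$.
Along a straight piece of length $\ell$,
$\psi$ is multiplied by $1+W\ell$ and $W$ is divided by the same factor,
with $W$ taken at the start of the piece.

Choose $x_0=\xi_0>\xi_1>\dots>\xi_K=x_L$ and a large number $M$.
Let $x=x_0$ on $[0,1]$, so that $\psi=W=1$ at the end of this piece.
Then let $x$ fall from $\xi_{k-1}$ to $\xi_k$ with slope $-M^k$,
for $k=1,\dots,K$ in turn.
This profile is concave.
The $k$-th piece has length $(\xi_{k-1}-\xi_k)/M^k$,
and by induction $W=M^k[\xi_{k-1}+O(1/M)]$ at its start.
In particular $\psi$ stays positive.
As $M\to\infty$ we have $L\to1$ and
\begin{equation}\label{prod}
\frac{\psi(L)}{L}\to\prod_{k=1}^K\big[1+\xi_{k-1}(\xi_{k-1}-\xi_k)\big].
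\end{equation}
When the partition is refined,
the logarithm of the product tends to $\frac12(x_0^2-x_L^2)$.
Together with Theorem 1, this proves (a).

Let now $x_L<1$ and $\bar x=\min(x_0,1)$.
On $[x_L,x_0]$ define
\[
B(x)=x\quad\text{for }x\ge\bar x,\qquad
B(x)=\frac{\bar x}{1+\bar x(\bar x-x)}\quad\text{for }x\le\bar x .
\]
This function is $C^1$: if $x_0>1$, both branches have slope $1$ at $x=1$.
It satisfies $dB/dx\le B^2$, with equality on the lower branch, and
\begin{equation}\label{Bx}
B(x)-x=\frac{(\bar x-x)(1-\bar x x)}{1+\bar x(\bar x-x)}>0
\qquad\text{for }x<\bar x .
\end{equation}

For (b), take the profile above with $\xi_{K-1}=\bar x$.
At the end of its last piece, $W=M^K[B(x_L)+O(1/M)]$.
Append a piece of length $1$ on which $x$ is constant.
The new corner is a pulse of negative flux, which stops the contraction.
It leaves
\[
W=M^K\,[B(x_L)-x_L+O(1/M)],
\]
which tends to $+\infty$ by \eqref{Bx}.
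The appended piece multiplies $\psi$ by $1+W$, while $L\to2$.
So \eqref{val} is unbounded.

For (c), consider any state with $t\ge0$, so that $x''\le0$,
and put $b=-x'B(x)\ge0$.
Since $B\ge x$ and $dB/dx\le B^2$,
\[
b'=-x''B-x'^2\,\frac{dB}{dx}\ge-xx''-b^2 .
\]
By \eqref{comp} and \eqref{cur},
\[
\Delta S\le\frac N6\int_{x_L}^{x_0}B\,dx
=\frac N6\left\{\frac{x_0^2-\bar x^2}{2}
+\ln\big[1+\bar x(\bar x-x_L)\big]\right\},
\]
which is the value in \eqref{plus}.
It is approached by \eqref{prod},
with a fine partition from $x_0$ to $\bar x$
followed by a single step from $\bar x$ to $x_L$.
It exceeds $\frac N6\int_{x_L}^{x_0}x\,dx=(A_0-A_L)/4G$ by \eqref{Bx}.
\hfill$\square$

\medskip
Part (b) applies however small $A_0-A_L$ is.
The threshold therefore does not depend on the coefficient $1/4G$:
any finite bound in terms of the two areas requires the same $\lambda_*$.
Part (c) shows that the failure is not due to negative energy alone.
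It also describes the removal of the cutoff.
As $N\to\infty$ at fixed areas, \eqref{plus} tends to
\[
\frac{A_0-\sqrt{A_0A_L}}{2G}
=\frac{A_0-A_L}{4G}+\frac{\big(\sqrt{A_0}-\sqrt{A_L}\big)^2}{4G}.
\]
The excess is of second order in $A_0-A_L$,
and so is not seen in the first-order calculation of \cite{BCFM}.
For a sheet that ends on a caustic,
the supremum is twice the Bekenstein--Hawking value.

Within the framework of Eqs.~\eqref{ray}--\eqref{dS} we have shown that:\\
i) the GCEB holds for all photon states on all shear-free light-sheets
along which $\lambda\ge\lambda_*$,
and the coefficient $1/4G$ cannot be lowered;\\
ii) on homogeneous sheets it fails as soon as $\lambda$ drops below $\lambda_*$,
with or without the null energy condition;\\
iii) if, as proposed in \cite{Pes}, a minimum wavelength $\lambda_m$
is supplied by physics outside gravity,
then the GCEB holds down to that wavelength
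exactly when $G\le3\lambda_m^2/2\pi$.

We close with the limits of the result.
The theorems concern the constraint equation on the sheet,
and we have not constructed the surrounding spacetime.
The coupling of photons to shear
and the quantum fluctuations of the geometry are not included.
The constant $G$ is the one that multiplies
the normal-ordered flux of the retained modes in \eqref{ray}.
A more complete theory may add curvature terms to that equation,
and these could change the numerical factor in \eqref{star}.
For $Z$ species of photons the proofs go through with $i=1,\dots,2Z$.
The critical density is still $3/G$ modes per unit area,
so the minimum wavelength becomes $\sqrt Z\,\lambda_*$.
This has the scaling of the species length \cite{Dva},
and for large $Z$ it lies far above the Planck length.

\begin{thebibliography}{99}

\bibitem{Jac} T. Jacobson, Phys. Rev. Lett. {\bf 75}, 1260 (1995),
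gr-qc/9504004.

\bibitem{Bou} R. Bousso, JHEP {\bf 07}, 004 (1999), hep-th/9905177.

\bibitem{FMW} \'E. \'E. Flanagan, D. Marolf and R. M. Wald,
Phys. Rev. D {\bf 62}, 084035 (2000), hep-th/9908070.

\bibitem{Pes} A. Pesci,
{\it The existence of a minimum wavelength for photons},
arXiv preprint (August 2011).

\bibitem{BFM} R. Bousso, \'E. \'E. Flanagan and D. Marolf,
Phys. Rev. D {\bf 68}, 064001 (2003), hep-th/0305149.

\bibitem{ST} A. Strominger and D. Thompson,
{\it A quantum Bousso bound}, hep-th/0303067.

\bibitem{BCFM} R. Bousso, H. Casini, Z. Fisher and J. Maldacena,
{\it Proof of a quantum Bousso bound},
Phys. Rev. D {\bf 90}, 044002 (2014), arXiv:1404.5635.

\bibitem{Cas} H. Casini, Class. Quantum Grav. {\bf 25}, 205021 (2008),
arXiv:0804.2182.

\bibitem{BCFM2} R. Bousso, H. Casini, Z. Fisher and J. Maldacena,
{\it Entropy on a null surface for interacting quantum field theories
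and the Bousso bound}, arXiv:1406.4545.

\bibitem{QFC} R. Bousso, Z. Fisher, S. Leichenauer and A. C. Wall,
{\it A quantum focussing conjecture}, arXiv:1506.02669.

\bibitem{FrRo} V. Franken and F. Rondeau,
{\it On the quantum Bousso bound in JT gravity},
JHEP {\bf 03}, 178 (2024), arXiv:2311.17152.

\bibitem{Fra} V. Franken, S. Kaya, F. Rondeau, A. Shahbazi-Moghaddam
and P. Tran,
{\it Tests of restricted quantum focusing and a new CFT bound},
arXiv:2510.13961.

\bibitem{Wall1} A. C. Wall, Phys. Rev. D {\bf 85}, 104049 (2012),
arXiv:1105.3445.

\bibitem{OP} M. Ohya and D. Petz,
{\it Quantum Entropy and Its Use} (Springer, 1993), Chapter 5.

\bibitem{Lon} R. Longo,
{\it Entropy distribution of localised states}, arXiv:1809.03358.

\bibitem{GP} A. Garbarz and G. Palau,
{\it Relative entropy of an interval for a massless boson
at finite temperature}, arXiv:2209.00035.

\bibitem{BSW} M. Berta, D. Sutter and M. Walter,
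{\it Quantum Brascamp--Lieb dualities}, arXiv:1909.02383.

\bibitem{DPT} G. De Palma and D. Trevisan,
{\it The generalized strong subadditivity of the von Neumann entropy
for bosonic quantum systems}, arXiv:2105.05627.

\bibitem{FH} C. J. Fewster and S. Hollands,
{\it Quantum energy inequalities in two-dimensional conformal field theory},
math-ph/0412028.

\bibitem{HLW} C. Holzhey, F. Larsen and F. Wilczek,
Nucl. Phys. B {\bf 424}, 443 (1994), hep-th/9403108.

\bibitem{Las} N. Lashkari, C. Rabideau, P. Sabella-Garnier
and M. Van Raamsdonk,
{\it Inviolable energy conditions from entanglement inequalities},
arXiv:1412.3514.

\bibitem{Wall2} A. C. Wall, Phys. Rev. D {\bf 85}, 024015 (2012),
arXiv:1105.3520.

\bibitem{FF} J. R. Fliss and B. Freivogel,
{\it Semi-local bounds on null energy in QFT}, arXiv:2108.06068.

\bibitem{Lowe} D. A. Lowe, Phys. Rev. D {\bf 47}, 2446 (1993).

\bibitem{PP} R. Parentani and T. Piran,
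Phys. Rev. Lett. {\bf 73}, 2805 (1994).

\bibitem{Dva} G. Dvali, Fortsch. Phys. {\bf 58}, 528 (2010),
arXiv:0706.2050.

\end{thebibliography}

\end{document}
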